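# Reasonable and Unreasonable Conversion for a Classical Term Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classical proofs can be compared by normalising them in Parigot's λμ-calculus and testing the results for Laurent's σ-equivalence. We ask whether this can be done in time polynomial in the number of reduction steps. The answer depends on the strategy.

For leftmost-outermost reduction it is positive. For innermost reduction it is negative unless P = PSPACE: comparison is PSPACE-complete for terms that normalise in polynomially many steps through terms of at most exponential size. The lower bound also holds for the strong bisimulation of Bonelli, Kesner and Viso. Under the same bounds, pure λ-terms can be compared in randomised polynomial time. An ordinary sequential strategy thus exhibits a complexity gap between intuitionistic and classical logic.

## 1. Introduction

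A basic question about a term calculus is whether its reduction steps measure time. Terms can grow exponentially along a reduction, so an implementation must return results in compressed form. It must then be able to compare those results without decompressing them. Following [CAS19], a strategy has *reasonable conversion* if the normal forms of two terms can be compared in time polynomial in the sizes of the terms and the lengths of their reductions.

**The intuitionistic case.** Accattoli and Dal Lago [AD16] established this property for leftmost-outermost reduction in the λ-calculus. The known negative result concerns Lévy's optimal reduction [AM98], where one step contracts a whole family of redexes. We know of no earlier negative result for a standard strategy that contracts one redex at a time.

**Classical σ-equivalence.** Dal Lago and Pellitta [DP13] conjectured that results of this kind extend to the λμ-calculus [Par92]. Bonelli, Kesner and Viso [BKV24] close their study of structural equivalence by asking whether its abstract machines are reasonable.

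The classical question has an extra component. Terms that differ only in inessential details, and that translate to the same polarized proof-net, are identified by Laurent's σ-equivalence [Lau03]. Its intuitionistic ancestor [Reg94] permutes redexes and so does nothing on normal forms. Laurent's relation also acts on normal forms, as in

$$\mu\alpha.[\alpha]\lambda x.\mu\beta.[\alpha]\lambda y.\mu\delta.c\;\simeq_\sigma\;\mu\alpha.[\alpha]\lambda y.\mu\delta.[\alpha]\lambda x.\mu\beta.c .$$

The strong bisimulation $\simeq$ of [BKV24] retains this equation. Comparing classical proofs therefore means comparing normal forms modulo such permutations.

**Towards a cost analysis.** In the example, β and δ can be read as two children of α, and the equation says that their order is irrelevant. A normal form thus contains unordered trees of names. Leftmost reduction creates only polynomially many kinds of such trees, and they can be classified efficiently. Innermost reduction can build a tree with exponentially many leaves and then decorate a complicated set of them in a few steps. This suffices to evaluate quantified Boolean formulas.

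**Contributions.** We prove three results.

1. Leftmost reduction in λμ has reasonable conversion modulo $\simeq_\sigma$ (Theorem 4.3).
2. Innermost reduction in λμ does not have reasonable conversion modulo $\simeq_\sigma$ or modulo $\simeq$, unless P = PSPACE. The corresponding bounded problem for $\simeq_\sigma$ is PSPACE-complete (Theorem 5.4). This is the main result.
3. On pure λ-terms the same bounded problem is in coRP (Theorem 6.2).

The lower bound does not depend on how results are represented.

**Structure of the paper.** Section 2 fixes notation and Section 3 describes σ-equivalence on normal forms. Sections 4, 5 and 6 prove the three results. Section 7 discusses related work and what remains open. Two verifications are placed in the appendices.

## 2. Preliminary Notions

### 2.1 The λμ-calculus

Terms and commands are given by

$$t ::= x\mid t\,t\mid \lambda x.t\mid \mu\alpha.c \qquad\qquad c::=[\alpha]t .$$

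A **symbol** is a variable $x$ or a name α. The size $|t|$ is the number of constructors of $t$. Reduction is the contextual closure of

$$(\lambda x.t)\,u\to_\beta t\{x\backslash u\}\qquad\qquad (\mu\alpha.c)\,u\to_\mu\mu\alpha'.c',$$

where $\alpha'$ is fresh and $c'$ is obtained from $c$ by hereditarily replacing each $[\alpha]r$ with $[\alpha'](r\,u)$. Normal terms are given by

$$s::=\lambda x.s\mid\mu\alpha.[\beta]s\mid x\,s_1\cdots s_k\qquad(k\ge 0).$$

We write $\mathsf{nf}(t)$ for the normal form of $t$. A **leftmost** step contracts the first redex in preorder. An **innermost** step contracts a redex containing no other redex.

**Lemma 2.1.** *If one innermost reduction of $t$ reaches a normal form in $n$ steps, then every maximal innermost reduction reaches it in $n$ steps.*

*Proof.* Two distinct innermost redexes are disjoint, and each remains innermost when the other is contracted. The two steps therefore commute. Conclude by induction on $n$. ∎

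### 2.2 Structural equivalences

Laurent's congruence $\simeq_\sigma$ is generated by the following equations. In (σ1)–(σ7), no occurrence of a symbol may enter or leave the scope of its binder.

$$\begin{array}{lrcl}
(\sigma1)&(\lambda y.\lambda x.t)\,v&=&\lambda x.(\lambda y.t)\,v\\
(\sigma2)&(\lambda x.t\,v)\,u&=&(\lambda x.t)\,u\,v\\
(\sigma3)&(\lambda x.\mu\alpha.[\beta]u)\,w&=&\mu\alpha.[\beta](\lambda x.u)\,w\\
(\sigma4)&[\alpha'](\mu\alpha.[\beta'](\mu\beta.c)\,w)\,v&=&[\beta'](\mu\beta.[\alpha'](\mu\alpha.c)\,v)\,w\\
(\sigma5)&[\alpha'](\mu\alpha.[\beta']\lambda x.\mu\beta.c)\,v&=&[\beta']\lambda x.\mu\beta.[\alpha'](\mu\alpha.c)\,v\\
(\sigma6)&[\alpha']\lambda x.\mu\alpha.[\beta']\lambda y.\mu\beta.c&=&[\beta']\lambda y.\mu\beta.[\alpha']\lambda x.\mu\alpha.c\\
(\sigma7)&\mu\alpha.[\alpha]t&=&t\\
(\sigma8)&[\alpha]\mu\beta.c&=&c\{\beta\backslash\alpha\}
\end{array}$$

We abbreviate two kinds of **prefixes**, called **pops** and **renamings**:

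$$(\alpha\triangleright x\cdot\beta)\,c\;:=\;[\alpha]\lambda x.\mu\beta.c\qquad\qquad(\alpha\triangleright\beta)\,c\;:=\;[\alpha]\mu\beta.c .$$

Both *read* α and *bind* β. A sequence of prefixes with distinct bound symbols describes a forest, with an edge from α to β for each prefix.

A **swap** exchanges two adjacent prefixes when neither reads the name bound by the other. Let $\simeq_{\mathrm{sw}}$ be the congruence generated by swaps. Swaps follow from (σ6) and (σ8). They are also instances of the axioms `ppop` and `exren` of the strong bisimulation $\simeq$ of [BKV24]. By the correspondence result of [BKV24, Section 6], on normal λμ-terms we have

$$\simeq_{\mathrm{sw}}\;\subseteq\;\simeq\;\subseteq\;\simeq_\sigma .$$

**Lemma 2.2.** *Let $P$ and $Q$ list the same prefixes, each in an order where no prefix precedes the binder of the name it reads. Then $P\,c\simeq_{\mathrm{sw}}Q\,c$.*

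*Proof.* Two linear extensions of a finite partial order are connected by exchanges of adjacent incomparable elements. ∎

### 2.3 Conversion problems

Let ≈ be a relation on normal terms. A strategy has **reasonable conversion modulo** ≈ if an algorithm decides $\mathsf{nf}(t)\approx\mathsf{nf}(u)$ in time polynomial in $|t|+|u|+n$ whenever the strategy normalises both terms within $n$ steps.

**Definition 2.3.** An instance of $\mathrm{Inner}(\approx)$ consists of terms $t,u$ and a number $n$ in unary. It is promised that the leftmost-innermost reductions of $t$ and $u$ end within $n$ steps and contain only terms of size at most $2^n$. The question is whether $\mathsf{nf}(t)\approx\mathsf{nf}(u)$.

## 3. σ-Equivalence on Normal Forms

A chain of σ-equations between normal terms may pass through terms that are not normal. We therefore define an invariant on all terms, and then describe it on normal ones.

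**Flat objects.** Arguments, stacks and flat commands are given by

$$a::=\delta.d\qquad \pi::=\alpha\mid a\cdot\pi\qquad d::=x\langle\pi\rangle\mid(\alpha\triangleright x\cdot\beta)\,d\mid(x:=a)\,d .$$

Here $\delta.d$ binds δ in $d$, and the *definition* $(x:=a)$ binds $x$ in $d$. Let ≡ be the congruence generated by renaming bound symbols and by exchanging adjacent pops or definitions when neither contains a symbol bound by the other.

Let ρ map names to stacks. With all bound symbols chosen fresh, define

$$\begin{array}{ll}
[\![x]\!]\rho\,\pi=x\langle\pi\rangle & [\![t\,u]\!]\rho\,\pi=[\![t]\!]\rho\,(\lceil u\rceil\rho\cdot\pi)\\
[\![\lambda x.t]\!]\rho\,\alpha=(\alpha\triangleright x\cdot\beta)\,[\![t]\!]\rho\,\beta\quad & [\![\lambda x.t]\!]\rho\,(a\cdot\pi)=(x:=a)\,[\![t]\!]\rho\,\pi\\
[\![\mu\alpha.c]\!]\rho\,\pi=[\![c]\!]\rho[\alpha\mapsto\pi] & [\![\,[\alpha]t\,]\!]\rho=[\![t]\!]\rho\;\rho(\alpha)
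\end{array}$$

where $\lceil u\rceil\rho=\delta.[\![u]\!]\rho\,\delta$. We write $\lceil u\rceil$ when ρ is the identity.

**Lemma 3.1.** *If $t\simeq_\sigma u$ then $\lceil t\rceil\equiv\lceil u\rceil$. The converse holds when $t$ and $u$ are normal.*

*Proof.* The first part is checked equation by equation, and the second uses a read-back. See Appendix A. ∎

**Forests.** If $t$ is normal, then $\lceil t\rceil$ contains no definitions. Each argument occurring in it has the form

$$\delta.\;p_1\cdots p_m\;x\langle a_1\cdots a_k\cdot\alpha\rangle ,$$

where the $p_j$ are pops. Give $\lceil t\rceil$ the empty **address**. If the displayed argument has address $w$, give $a_i$ the address $wi$.

**Definition 3.2.** Take all bound symbols of $\lceil t\rceil$ distinct. The labelled unordered forest $\mathcal F(t)$ has as vertices the symbols of $\lceil t\rceil$ and two leaves for each address. Each free symbol is a root labelled by itself. The argument displayed above, at address $w$, contributes:

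- a root δ labelled $(\mathsf{box},w)$;
- for each of its pops $(\gamma\triangleright y\cdot\beta)$, a child β of γ labelled $(\mathsf{pop},w)$ and a child $y$ of β labelled $(\mathsf{var},w)$;
- a leaf $(\mathsf{head},w)$ under $x$ and a leaf $(\mathsf{tail},w)$ under α.

**Proposition 3.3.** *Normal terms satisfy $t\simeq_\sigma u$ if and only if $\mathcal F(t)\cong\mathcal F(u)$. Normal pure λ-terms are σ-equivalent only if they are equal.*

*Proof.* The forest is invariant under ≡. Conversely, suppose the forests are isomorphic. The addresses then agree, and the isomorphism gives a renaming of bound symbols after which corresponding arguments have the same binder, set of pops, head and tail. Reordering the pops as in Lemma 2.2 gives $\lceil t\rceil\equiv\lceil u\rceil$. Now apply Lemma 3.1.

For a pure term, the pops of each argument form a chain. No exchange applies, and the term can be read off from its translation. ∎

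## 4. The Leftmost Strategy

A **shared term** is a rooted acyclic graph whose nodes are labelled by $x$, application, $\lambda x$ or $\mu\alpha.[\beta]$. It denotes its unfolding, in which a symbol refers to the nearest enclosing binder for it. We identify a node with the term it denotes.

### 4.1 Computing a shared normal form

We use an environment machine, as in [dG98], with the principle of useful sharing from [AD16]: a closure is opened only if this leads to a redex.

Fix an input $t$ with distinct bound symbols. An *output symbol* is a free symbol of $t$ or a fresh symbol. A **closure** $\langle s,e\rangle$ consists of a subterm $s$ of $t$ and an environment $e$. The environment maps each free variable of $s$ to an output variable or a closure. It maps each free name to a list $q_1\cdots q_m\cdot\alpha'$ of closures followed by an output name.

The read-back $\langle s,e\rangle{\downarrow}$ replaces variables by the read-backs of their values. It replaces $[\alpha]r$ by $[\alpha']\,r\,q_1{\downarrow}\cdots q_m{\downarrow}$ when $e(\alpha)=q_1\cdots q_m\cdot\alpha'$. Only output symbols are free in a read-back, so no capture occurs.

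Let $\bar q=q_1\cdots q_m$. The call $E(\langle s,e\rangle;\bar q)$ normalises $r=\langle s,e\rangle{\downarrow}\,q_1{\downarrow}\cdots q_m{\downarrow}$ by the first applicable clause.

0. If $r$ is normal, return a shared term for $r$.
1. If $s=s_1s_2$, return $E(\langle s_1,e\rangle;\langle s_2,e\rangle\,\bar q)$.
2. If $s=x$ and $e(x)$ is a closure, return $E(e(x);\bar q)$.
3. If $s=x$ and $e(x)=y$, return $y\,E(q_1;)\cdots E(q_m;)$, working from left to right.
4. If $s=\lambda x.s'$ and $m>0$, return $E(\langle s',e[x\mapsto q_1]\rangle;q_2\cdots q_m)$.
5. If $s=\lambda x.s'$ and $m=0$, return $\lambda y.E(\langle s',e[x\mapsto y]\rangle;)$ with $y$ fresh.
6. If $s=\mu\alpha.[\beta]s'$, put $e'=e[\alpha\mapsto\bar q\cdot\alpha']$ with $\alpha'$ fresh. Write $e'(\beta)=\bar q'\cdot\beta'$ and return $\mu\alpha'.[\beta']E(\langle s',e'\rangle;\bar q')$.

**Lemma 4.1.** *If $t$ normalises in $n$ leftmost steps, then $E(\langle t,\mathrm{id}\rangle;)$ returns a shared term for $\mathsf{nf}(t)$ in time polynomial in $|t|+n$.*

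*Proof.* A weight on closures bounds the number of calls between reduction steps. See Appendix B. ∎

### 4.2 Comparing shared normal forms

We use the fact that equivalence of finite automata with rational weights is decidable in polynomial time, by the linear-algebra algorithm of [Tze92].

**Lemma 4.2.** *σ-equivalence of shared normal terms is decidable in polynomial time.*

*Proof.* Let $s$ be a node of either graph. Let ξ be a symbol or a special mark ⋆, which stands for the root $(\mathsf{box},\varepsilon)$ of $\mathcal F(s)$. Define $T(s,\xi)$ as a formal sum with one word $w\kappa$ for each child of ξ in $\mathcal F(s)$. Here $w$ is the address of the child. The letter κ is $\mathsf{head}$, $\mathsf{tail}$, or, for a pop, the λ-node that produced it. If ξ is a symbol not free in $s$, the sum is zero.

Write $\mathbf 1_C$ for 1 if $C$ holds and 0 otherwise. The translation gives the following equations, in which ξ ranges over symbols.

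- For $s=x\,s_1\cdots s_k$:
$$T(s,\star)=\mathsf{tail},\qquad T(s,\xi)=\mathbf 1_{\xi=x}\,\mathsf{head}+\sum_i i\,T(s_i,\xi),$$
where $i$ is an address letter.
- For $s=\lambda x.s'$, the sum $T(s,\star)$ is the one-letter word $s$, and
$$T(s,\xi)=\mathbf 1_{\xi\ne x}\,T(s',\xi).$$
- For $s=\mu\alpha.[\beta]s'$, put $V(\xi)=T(s',\xi)+\mathbf 1_{\xi=\beta}\,T(s',\star)$. Then
$$T(s,\star)=V(\alpha),\qquad T(s,\xi)=\mathbf 1_{\xi\neq\alpha}\,V(\xi).$$

To record the box roots, take a new letter # and put $R(s)=\#+\#\,T(s,\star)+B(s)$, where

$$B(x\,s_1\cdots s_k)=\sum_i i\,R(s_i),\qquad B(\lambda x.s')=B(\mu\alpha.[\beta]s')=B(s').$$

These equations define an acyclic weighted automaton of polynomial size.

Call two λ-nodes *similar* if the subtrees rooted at their pops, in their own forests, are isomorphic. Consider a pop produced by $\lambda x.s$ at address $w$ of any forest. Its $\mathsf{var}$ child has the children described by $T(s,x)$, and its other children are described by $T(s,\star)$, with $w$ prefixed to all addresses. The surrounding term may identify free names, but this does not affect the subtree. Two facts follow.

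- Two pop vertices have isomorphic subtrees exactly when they have the same address and similar λ-nodes.
- The nodes $\lambda x.s$ and $\lambda y.s'$ are similar exactly when $T(s,x)=T(s',y)$ and $T(s,\star)=T(s',\star)$ after similar letters are identified.

The sums in the second fact mention only λ-nodes strictly below the two being compared. We can therefore compute similarity bottom-up, with quadratically many equivalence tests.

Finally, $\mathcal F(t)\cong\mathcal F(u)$ exactly when, after similar letters are identified, $R(t)=R(u)$ and $T(t,\xi)=T(u,\xi)$ for every symbol ξ. Conclude by Proposition 3.3. ∎

**Theorem 4.3.** *Leftmost reduction in λμ has reasonable conversion modulo $\simeq_\sigma$.*

*Proof.* Combine Lemmas 4.1 and 4.2. ∎

Leftmost reduction already simulates Turing machines with polynomial overhead on pure terms [AD12, AD16]. Its length is therefore an invariant time cost model for λμ.

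## 5. A Lower Bound for the Innermost Strategy

We first turn a quantified Boolean formula into two exponentially large trees. We then generate those trees by short innermost reductions.

### 5.1 From formulas to trees

A **layered game** consists of:

- a finite set $L$ with distinct elements $\top,\bot,\ell_0$;
- quantifiers $Q_1,\dots,Q_D\in\{\forall,\exists\}$;
- maps $\theta_{d,0},\theta_{d,1}:L\to L$ fixing ⊤, for $1\le d\le D$.

We require that $\theta_{D,b_D}\cdots\theta_{1,b_1}(\ell_0)\in\{\top,\bot\}$ for all bits $b_1,\dots,b_D$. The game is **true** if

$$Q_Db_D\cdots Q_1b_1.\quad\theta_{D,b_D}\cdots\theta_{1,b_1}(\ell_0)=\top .$$

**Lemma 5.1.** *Truth of layered games is PSPACE-hard.*

*Proof.* Take a closed prenex formula with a CNF matrix. By repetition, assume it has $2^a$ clauses of $2^c$ literals each, with $a,c\geq1$. Let $L$ contain ⊤, ⊥, the literals and the bit strings of length less than $a+c$. Let $\ell_0$ be the empty string.

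The first $c$ layers are existential and the next $a$ are universal. Each appends its bit to the current string, and the last replaces the completed string by the literal it selects. The remaining layers follow the quantifier prefix from the inside out. Each replaces the literals on its variable by their truth values. All maps are the identity elsewhere. ∎

We use unordered trees with two kinds of edges, pop edges and renaming edges. Write $\{A_1,\dots,A_k\}$ for a new root joined to the $A_i$ by pop edges; repetitions count. Write $\bullet A$ for a new root joined to $A$ by a renaming edge. Define

$$\langle A,B\rangle=\big\{\;\{\{\bullet A\}\},\;\{\{\bullet B\},\{\}\}\;\big\}.$$

The two children of the root have different degrees. Hence $\langle A,B\rangle$ determines $A$ and $B$ up to isomorphism, and this remains so when renaming edges are contracted in all three trees.

For $i\in\{0,1\}$ we define trees $S_d^i$, some of whose leaves have labels in $L$. The trees $S_0^0$ and $S_0^1$ are single leaves labelled ⊤ and $\ell_0$ respectively. For $d>0$, let the maps act on labels, put $A_i=\theta_{d,0}S^i_{d-1}$ and $B_i=\theta_{d,1}S^i_{d-1}$, and set

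$$S_d^i=\begin{cases}\langle A_i,B_i\rangle&\text{if }Q_d=\forall,\\[2pt] \{\langle A_0,B_i\rangle,\langle A_1,B_{1-i}\rangle\}&\text{if }Q_d=\exists.\end{cases}$$

These are the usual conjunction and disjunction gadgets for tree isomorphism (cf. [JKMT03]). The trees $S_d^0$ and $S_d^1$ have the same shape and differ only in their labels.

If all labels of $X$ are ⊤ or ⊥, let $X^\sharp$ be obtained by giving each ⊥-leaf one pop child and erasing the labels. Let $X^\flat$ be $X^\sharp$ with its renaming edges contracted.

**Lemma 5.2.** *If the game is true, then $(S_D^0)^\sharp\cong(S_D^1)^\sharp$. If it is false, then $(S_D^0)^\flat\not\cong(S_D^1)^\flat$.*

*Proof.* Fix bits $b_{d+1},\dots,b_D$ and let θ be the composite of their maps. By induction on $d$, we prove the statement for $\theta S_d^0$, $\theta S_d^1$ and the formula that remains when those bits are fixed.

For $d=0$, the first tree is a single vertex, and the second is a single vertex exactly when $\theta(\ell_0)=\top$.

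For $d>0$, apply θ and either ♯ or ♭ to all trees. At a universal layer, the two trees are isomorphic exactly when $A_0\cong A_1$ and $B_0\cong B_1$. At an existential layer we compare

$$\{\langle A_0,B_0\rangle,\langle A_1,B_1\rangle\}\quad\text{and}\quad\{\langle A_0,B_1\rangle,\langle A_1,B_0\rangle\}.$$

One matching of the children succeeds exactly when $B_0\cong B_1$, and the other exactly when $A_0\cong A_1$. The induction hypothesis gives the claim in both cases. ∎

It is convenient to describe the two kinds of layer uniformly. The tree $S_d^i$ consists of a **frame** $\Gamma_d$ with at most 16 pop edges and $h\le4$ distinguished leaves, its **slots**. Slot $j$ is joined by a renaming edge to $\theta_{d,e_j}S_{d-1}^{\kappa_j(i)}$, where the pairs $(e_j,\kappa_j(i))$ are

$$(0,i),(1,i)\ \text{ for }\forall,\qquad\qquad(0,0),(1,i),(0,1),(1,1-i)\ \text{ for }\exists .$$

### 5.2 From trees to terms

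A sequence of prefixes has only one hole. We cannot pass a label down to each leaf, as that would cost a step per leaf. Instead, a term binds the names of the common shape once. It then gives its continuation one function for each pair $(i,\ell)$, and this function pops from all the leaves labelled ℓ in $S_d^i$.

Fix a free name γ and an enumeration of $\{0,1\}\times L$, and put $N=2|L|$. Vectors $\bar m,\bar n,\bar y$ are indexed by this set. A renaming is **idle** if it reads γ and its bound name is unused.

A normal term **represents layer** $d$ if it has the form

$$G=\lambda k.\mu\alpha.\,P\,[\gamma]\,k\,\bar m,\qquad m_{i,\ell}=\lambda z.\mu\delta.\,M_{i,\ell}\,[\gamma]z,$$

where the sequences of prefixes $P$ and $M_{i,\ell}$ satisfy the following conditions.

- **(a)** Apart from idle renamings, $P$ describes the common shape of $S_d^0$ and $S_d^1$, with root α.
- **(b)** Apart from idle renamings, $M_{i,\ell}$ consists of one pop reading each name of $P$ that is labelled ℓ in $S_d^i$.
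- **(c)** $M_{0,\ell}$ and $M_{1,\ell}$ have equally many idle renamings.

Let $F_0$ have this form with $P$ empty, with $M_{0,\top}$ and $M_{1,\ell_0}$ each a single pop reading α, and with the other $M_{i,\ell}$ empty. It represents layer 0.

For $d>0$, write $\Gamma_d$ as a sequence of pops with root α and slots $\beta_1,\dots,\beta_h$. Define

$$\begin{aligned}
F_d&=(\lambda f.\lambda k.\mu\alpha.\,\Gamma_d\,c_1)\;F_{d-1},\\
c_j&=[\beta_j]\,f\,(\lambda\bar y^{\,j}.\mu\delta_j.\,c_{j+1})\qquad(1\le j\le h),\\
c_{h+1}&=[\gamma]\,k\,\bar n,\\
n_{i,\ell}&=\lambda z.\mu\delta.[\gamma]\,v_1(v_2(\cdots(v_r\,z)\cdots)).
\end{aligned}$$

In $n_{i,\ell}$, the possibly empty list $v_1,\dots,v_r$ enumerates the variables $y^j_{\kappa_j(i),\ell'}$ for all $j$ and $\ell'$ such that $\theta_{d,e_j}(\ell')=\ell$. Each of these variables occurs at most once in a given $n_{i,\ell}$, and at most twice altogether.

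Finally, for a free variable $o$, put

$$t_i=F_D\,(\lambda\bar y.\,y_{i,\bot}\,o)\qquad(i=0,1).$$

These terms have size $O(DN)$ and are computable from the game in polynomial time.

**Lemma 5.3.** *Every maximal innermost reduction of $F_d$ has at most $d(12N+5)$ steps, all of them β-steps, and ends in a term that represents layer $d$.*

*Proof.* By induction on $d$. The case $d=0$ is immediate. For $d>0$, the function part of $F_d$ is normal. So $F_{d-1}$ is first reduced to a representative $G$, and one further step substitutes $G$ for $f$.

There are now $h$ nested redexes $G\,(\lambda\bar y^{\,j}.\cdots)$. They must be processed in the order $j=h,\dots,1$. When slot $j$ is reached, its argument $\lambda\bar y.\mu\delta_j.c$ is normal. One step gives

$$(\beta_j\triangleright\alpha_j)\,P^j\,[\gamma]\,(\lambda\bar y.\mu\delta_j.c)\,\bar m^j ,$$

where $\alpha_j$, $P^j$ and $\bar m^j$ come from a fresh copy of $G$.

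The $N$ arguments are then substituted in order. Substituting $\lambda z.\mu\delta.M[\gamma]z$ for a variable $y$ creates at most two redexes in the body, at the subterms $y\,s$. These are disjoint and innermost, and must be contracted before the next argument is consumed. Each becomes $\mu\delta.M[\gamma]s$. This term is an argument or stands directly under $[\gamma]$, so it creates no redex.

A slot thus costs at most $1+3N$ steps, and the layer costs at most $1+4(1+3N)=12N+5$.

The result has the required form, with

$$P=\Gamma_d\;(\beta_1\triangleright\alpha_1)P^1(\gamma\triangleright\delta_1)\;\cdots\;(\beta_h\triangleright\alpha_h)P^h(\gamma\triangleright\delta_h).$$

This proves (a). The new $M_{i,\ell}$ is the concatenation of the sequences $M^j_{\kappa_j(i),\ell'}$ with $\theta_{d,e_j}(\ell')=\ell$, each preceded by one idle renaming. This proves (b). The set of pairs $(j,\ell')$ involved does not depend on $i$, so (c) follows from (c) for layer $d-1$. ∎

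### 5.3 The hardness result

**Theorem 5.4.** *Let $\simeq_{\mathrm{sw}}\subseteq{\approx}\subseteq{\simeq_\sigma}$ on normal terms. Then $\mathrm{Inner}(\approx)$ is PSPACE-hard, even for simply typable terms, and $\mathrm{Inner}(\simeq_\sigma)$ is PSPACE-complete. In particular, unless P = PSPACE, innermost reduction has reasonable conversion neither modulo $\simeq_\sigma$ nor modulo $\simeq$.*

*Proof.* **The promise holds.** After $F_D$ has been normalised, $N+2$ further steps give

$$\mathsf{nf}(t_i)=\mu\alpha.\,P\,(\gamma\triangleright\delta)\,M_{i,\bot}\,[\gamma]\,o .$$

Each layer makes at most four copies of the previous $P$, and at most eight final copies of each previous $M_{i,\ell}$. All intermediate terms therefore have size at most $N\,2^{O(D)}$. By Lemma 5.3, the promise of Definition 2.3 holds for some $n=O(DN)$.

**The reduction is correct.** By (a) and (b), the prefixes of $\mathsf{nf}(t_i)$ describe the tree $(S_D^i)^\sharp$ rooted at α, together with idle renamings. By (c), the number of idle renamings does not depend on $i$. No variable bound by a pop is used.

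Suppose the game is true. By Lemma 5.2, bound symbols can be renamed so that the two normal forms have the same prefixes. Lemma 2.2 then gives $\mathsf{nf}(t_0)\simeq_{\mathrm{sw}}\mathsf{nf}(t_1)$.

Suppose the game is false. The tree at the unique box root of $\mathcal F(\mathsf{nf}(t_i))$ is $(S_D^i)^\flat$, with a $\mathsf{var}$ leaf added under each pop vertex. Lemma 5.2 and Proposition 3.3 give $\mathsf{nf}(t_0)\not\simeq_\sigma\mathsf{nf}(t_1)$. Hardness now follows from Lemma 5.1.

**The terms are typable.** Let ι be a base type, and put $T_0=\iota$ and $T_{q+1}=\iota\to T_q$. Give type ι to $o$, $z$, γ, the names δ and $\delta_j$, and the variables bound by pops. Give type $\iota\to\iota$ to the components of $\bar y$.

The slots of a frame all have the same depth, which is 3 or 4. Put $q_0=1$, and let $q_d$ be $q_{d-1}$ plus that depth. A name at depth $j$ in $\Gamma_d$ receives type $T_{q_d-j}$. Then $F_d$ has type $K\to T_{q_d}$, where $K$ is the type of functions from $N$ arguments of type $\iota\to\iota$ to ι.

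**The upper bound.** On terms written with de Bruijn indices, a leftmost-innermost step is computable in polylogarithmic space. So is the forest of a normal term, since the parent of a vertex is found by following renamings up the term. Isomorphism of forests is decidable in logarithmic space [Lin92]. Under the promise, all these objects have size $2^{O(n)}$. Composing the $O(n)$ procedures, and recomputing intermediate bits on demand, uses polynomial space. ∎

## 6. The Intuitionistic Case

On pure λ-terms, $\mathrm{Inner}(\simeq_\sigma)$ asks for equality of normal forms, by Proposition 3.3. We decide it by computing a fingerprint of each normal form. Adding the same abstractions to both inputs, we may assume that they are closed.

**Fingerprints.** Record a path in a term as a word in three noncommuting variables: $X_L$ and $X_R$ for the two sides of an application, and $X_D$ for the body of an abstraction. For a closed term $s$, put

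$$\Phi(s)=\sum_v |b(v)|\;w(v).$$

Here $v$ ranges over variable occurrences, $w(v)$ is the path to $v$, and $b(v)$ is the abstraction subterm that binds $v$. The words determine the shape of $s$. The coefficients determine the binders, since the ancestors of an occurrence have distinct sizes. Hence Φ is injective.

**Graphs.** We analyse graph reduction in the style of [Wad71], without ever building the graphs. A graph is rooted and acyclic. Its nodes are applications, abstractions, variables and unary *indirections*, which disappear on unfolding.

Each abstraction $l$ has a variable node $x_l$ and a **box** $U_l$, a set of nodes that contains $x_l$ and the child of $l$, but neither $l$ nor the root. Boxes are nested or disjoint, and $l\in U_{l'}$ exactly when $U_l\subsetneq U_{l'}$. We maintain the invariant

$$\text{every edge entering }U_l\text{ from outside starts at }l.\tag{$*$}$$

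The initial graph $G_0$ is the syntax tree with the occurrences of each variable merged. We insert an indirection $r_a$ as the right child of each application $a$, and an indirection $s_l$ as the child of each abstraction $l$. The box $U_l$ consists of $s_l$, $x_l$ and the nodes of the body, other than variables bound outside $l$.

A **redex** is a pair $(a,l)$ where $a$ is reachable from the root and its left edge leads to $l$ through indirections. It is fired in three moves.

1. Add a copy $\hat U$ of $U_l$, in which edges leaving $U_l$ keep their targets.
2. Turn $a$ into an indirection to $\hat s_l$.
3. Turn $\hat x_l$ into an indirection to $r_a$.

Inner boxes are copied, and the new nodes join the old boxes that contain $a$. A box containing the target of an edge leaving $U_l$ also contains $l$, and hence contains $a$. So $(*)$ is preserved. On the unfolding, firing contracts all occurrences of the redex at $a$.

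Let $G_j$ be the graph after $j$ firings. We name each node by a node of $G_0$ and the list of steps at which it was copied. Deleting the steps after $i$ gives its *ancestor* in $G_i$. The name of $a$ determines that of $r_a$, and the name of $l$ determines those of $s_l$ and $x_l$.

Membership $v\in U_{l'}$ can be decided from the names of the fired redexes, by undoing the last firing $(a,l)$:

- if neither node is new, ask the same question one step earlier;
- if both are new, replace them by their originals;
- if only $v$ is new, replace it by $a$;
- if only $l'$ is new, answer no.

**Two path problems.** From $G$ we form two weighted acyclic graphs. Each has two copies of the nodes of $G$, called phases, and a sink.

- **Evaluation.** Weights are matrices. In phase 1, edges carry given matrices $X_L,X_R,X_D$, and edges from indirections carry the identity. Each $x_l$ in phase 1 has an edge to $l$ in phase 2. Phase 2 contains all edges of $G$, and an edge to the sink from every node that is not an indirection. All these further edges carry the identity. The total weight from the root in phase 1 to the sink is the value of Φ on the unfolding.
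- **Search.** Weights lie in the $(\max,+)$ semiring. In phase 1, edges from indirections have weight 0 and the other edges of $G$ have weight 1. Each application in phase 1 has an edge to its left child in phase 2. Phase 2 contains the edges from indirections, and an edge to the sink from each abstraction. All these further edges have weight 0. An optimal path from the root to the sink identifies a deepest redex.

**Lemma 6.1.** *Given the names of the first $k$ fired redexes, the total weight of either path problem for $G_k$ is computable with polynomially many semiring operations. In the search problem, the names of the redex on an optimal path are computable as well.*

*Proof.* In $G_j$, mark the root and the ancestors of the nodes $a,r_a,l,s_l,x_l$ of steps $j+1,\dots,k$. Mark these at most $5k+1$ nodes in both phases, and mark the sink. For marked $v,w$, let $e(v,w)$ be the total weight of the nonempty paths from $v$ to $w$ with no marked interior vertex. This table is computed directly for $G_0$. We update it across a firing $(a,l)$ in three stages.

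First add the copy $\hat U$, and mark the copies of marked nodes. An edge from a variable to its binder enters no box. Hence, by $(*)$, a path that leaves $U_l$ can return only through $l$, which is marked. For $v$ in $U_l$ we therefore have

$$e(\hat v,\hat w)=e(v,w)\ \text{ if }w\text{ is in }U_l,\qquad e(\hat v,w)=e(v,w)\ \text{ otherwise}.$$

The old entries are unchanged, and the remaining new entries are zero.

Next replace the outgoing edges of $a$ and $\hat x_l$. These nodes and their new targets are marked, so only their own rows change.

Finally, unmark each vertex $z$ that is no longer needed, by adding $e(v,z)\,e(z,w)$ to $e(v,w)$. Every node that is still needed is a marked node or a copy of one, by the definition of ancestors.

For the search problem, store with each entry the names of the application and abstraction, if any, at which an optimal path changes phase or exits. When a row is copied, replace the stored nodes that lie in $U_l$ by their copies. ∎

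We use the following theorem of Arvind, Joglekar, Mukhopadhyay and Raja [AJMR17]. Consider a nonzero polynomial in $v$ noncommuting variables, of degree at most $d$ and with at most $m$ monomials, over a field with more than $(v+2)d$ elements. It does not vanish identically on matrices of dimension $\lceil\log_2m\rceil+1$.

**Theorem 6.2.** *On pure λ-terms, $\mathrm{Inner}(\simeq_\sigma)$ is in coRP. The size bound is needed only for the two normal forms.*

*Proof.* For each input, repeatedly use Lemma 6.1 to find a deepest redex and append it to the list of firings. A deepest redex is innermost, and so are all its other occurrences. Each firing therefore performs at least one innermost step. By Lemma 2.1, the search finds no redex after at most $n$ firings, and the graph then unfolds to the normal form.

The polynomial $\Phi(\mathsf{nf}(t))-\Phi(\mathsf{nf}(u))$ has degree at most $2^n$, at most $2^{n+1}$ monomials, and coefficients of absolute value at most $2^n$. Find a prime $p>5\cdot2^n$ of $O(n)$ bits by random sampling and primality testing; accept if the sampling fails. Use Lemma 6.1 to evaluate both fingerprints at the same random matrices of dimension $n+2$ over $\mathbb F_p$, and accept if the values agree.

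Equal normal forms are always accepted. For distinct normal forms the difference is nonzero modulo $p$. By the cited theorem and the Schwartz–Zippel lemma, the values then agree with probability below $1/5$. ∎

## 7. Conclusion

Permuting independent prefixes does not change the reduction behaviour of a term [BKV24], but it can make results hard to compare. Under leftmost reduction, comparison modulo σ takes polynomial time. Under innermost reduction with exponentially bounded terms it is PSPACE-complete, whereas its restriction to pure λ-terms is in coRP.

The closest lower bound is that of Lohrey, Maneth and Peternek [LMP15], who prove PSPACE-hardness of isomorphism for unordered trees given by grammars with copying. Such grammars substitute at many leaves at once. A sequence of prefixes offers no such operation, which is why Section 5 separates the shape of a tree from the functions that decorate it. Heijltjes and Houston [HH16] prove PSPACE-completeness of proof equivalence in multiplicative linear logic with units. Their problem is hard on explicit cut-free proofs, while ours is polynomial even on shared ones.

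The forests of Section 3 are essentially Laurent's cut-free nets [Lau03], and flat objects are close to the stack calculus [CES12]. Lemma 4.2 is a classical counterpart of the sharing equality tests of [AD12, CAS19]. Naming a node by its history of copies, as in Section 6, follows the pedigrees of Fiat and Kaplan [FK03]. Strong call-by-value is known to be reasonable [ACS21]. It differs from innermost reduction in that it does not normalise the body of a function before passing it.

Theorem 5.4 concerns conversion modulo structural equivalence. It does not show that short reductions compute hard Boolean answers, and it says nothing about comparison modulo η. For pure λ-terms we have not removed the exponential bound on normal forms in Theorem 6.2. Innermost reduction can exceed that bound, and we leave open whether conversion remains polynomial in that case.

## Appendix A. The Flat Translation

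*Proof of Lemma 3.1.* Write the two clauses for abstraction uniformly as

$$[\![\lambda x.t]\!]\rho\,\pi=p(x,\pi)\,[\![t]\!]\rho\,\pi^-,$$

where $p(x,\pi)$ is a pop or a definition. Structural induction shows that the translation respects ≡ in ρ and π, and that it depends on ρ only at free names. It therefore suffices to check each equation at the root, for arbitrary ρ and π.

- **(σ1)** The two sides give $(y:=\lceil v\rceil\rho)$ and $p(x,\pi)$, in the two possible orders, followed by $[\![t]\!]\rho\,\pi^-$. These can be exchanged because $x$ is not free in $v$.
- **(σ2)** Both sides give $(x:=\lceil u\rceil\rho)\,[\![t]\!]\rho\,(\lceil v\rceil\rho\cdot\pi)$.
- **(σ3)** Both give $(x:=\lceil w\rceil\rho)\,[\![u]\!]\rho'\,\rho'(\beta)$, where $\rho'=\rho[\alpha\mapsto\pi]$.
- **(σ4)** Both give $[\![c]\!]\rho[\alpha\mapsto\lceil v\rceil\rho\cdot\rho(\alpha'),\ \beta\mapsto\lceil w\rceil\rho\cdot\rho(\beta')]$.
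- **(σ5)** Both give $p(x,\rho(\beta'))\,[\![c]\!]\rho[\alpha\mapsto\lceil v\rceil\rho\cdot\rho(\alpha'),\ \beta\mapsto\rho(\beta')^-]$.
- **(σ6)** The two sides differ by exchanging $p(x,\rho(\alpha'))$ and $p(y,\rho(\beta'))$.
- **(σ7)** Both give $[\![t]\!]\rho\,\pi$.
- **(σ8)** The left side gives $[\![c]\!]\rho[\beta\mapsto\rho(\alpha)]$. This equals $[\![c\{\beta\backslash\alpha\}]\!]\rho$, by induction on $c$.

For the converse, read back flat objects without definitions by

$$(\delta.d)^\circ=\mu\delta.d^\circ,\qquad((\alpha\triangleright x\cdot\beta)\,d)^\circ=[\alpha]\lambda x.\mu\beta.d^\circ,\qquad(x\langle a_1\cdots a_k\cdot\alpha\rangle)^\circ=[\alpha]\,x\,a_1^\circ\cdots a_k^\circ .$$

Let $s$ be normal and let ρ map names to names. Induction on $s$ gives $([\![s]\!]\rho\,\alpha)^\circ\simeq_\sigma[\alpha](s\rho)$. The cases of abstraction and application use (σ7), and the case of μ uses (σ8). Hence $\lceil s\rceil^\circ\simeq_\sigma\mu\delta.[\delta]s\simeq_\sigma s$.

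Exchanges create no definitions, and an exchange of two pops reads back as an instance of (σ6). So $\lceil t\rceil\equiv\lceil u\rceil$ implies $t\simeq_\sigma u$ for normal $t$ and $u$. ∎

## Appendix B. The Cost of Leftmost Evaluation

*Proof of Lemma 4.1.* **Correctness.** Clause 4 performs one β-step and clause 6 performs $m$ μ-steps, each at the leftmost redex of $r$. The other clauses leave the read-back unchanged. The recursive calls of clauses 3, 5 and 6 concern subterms that are not in function position, so reducing them creates no redex outside them. The run therefore follows the leftmost reduction of $t$.

**Depth of the recursion.** Each reduction step stores one closure in an environment. Number these stored closures $1,\dots,n$ in order of storage, treating repeated storage as making a new copy.

Give $\langle s,e\rangle$ the weight $j|t|+|s|$, where $j$ is the largest number of a stored closure mentioned in $e$, or 0 if there is none. Weights are at most $W=(n+1)|t|$. A stored closure is lighter than every closure whose environment mentions it.

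Call a call *silent* if it uses one of clauses 1–6 and performs no reduction step. There are three observations.

- A silent call never increases the largest weight among its closures.
- A silent call with $m=0$ strictly decreases that weight. Clause 3 does not arise here, because clause 0 takes precedence.
- A silent call with $m>0$ either decreases the weight of its first closure (clauses 1 and 2) or makes only calls with $m=0$ (clause 3).

A chain of silent calls thus has length $O(W^2)$. At most $n$ calls perform steps, so the recursion has depth $H=O((n+1)W^2)$.

**Number of calls.** The list $\bar q$ grows by one in clause 1 and is reset to length at most $n$ in clause 6. Hence $m\le n+H$. Every call not handled by clause 0 performs a step or has a descendant that does. There are at most $nH$ such calls, each with polynomially many children.

**Cost of a call.** A shared term for $r$ is built from the $m+1$ closures of the call and the stored closures. Each contributes at most $|t|(n+1)$ nodes. The term is normal exactly when no reachable application node has a λ-node or a μ-node as its left child. Every call therefore takes polynomial time. ∎
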